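\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\vc}[1]{\mathbf{#1}}

\begin{document}

\title{Exact mean-field ground states of dipolar bosons in optical lattices with a staggered flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimise the zero-temperature mean-field energy of dipolar bosons in a square lattice with a staggered flux over all condensate wavefunctions, without assuming a unit cell. For nearest-neighbour interactions we obtain the ground state in closed form at every flux and filling, outside one sector of couplings in which stripes compete with the checkerboard. Inside that sector we determine the first-order boundary exactly, at large filling and for fluxes up to $0.78\pi$. Near flux $\pi$ we prove that a further supersolid appears, which carries both orders at once. A region previously reported to have no stable phase is shown to be a striped supersolid. Finally, we keep the entire $1/r^3$ tail and prove that the checkerboard and striped supersolids remain global ground states, at every flux, in explicit ranges of the dipolar strength.
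\end{abstract}

\maketitle

\section{Introduction}

Dipolar gases in optical lattices give experimental access to Hubbard models with interactions between different sites \cite{lahaye,baier}, and dipolar crystals have been observed in such systems \cite{su}. At large filling, the condensate is expected to survive when the density orders. The result is a lattice supersolid: a phase-coherent state whose density has a lower translational symmetry than the lattice.

Danshita and S\'a de Melo \cite{dsm} studied this regime by comparing periodic solutions of the Gross-Pitaevskii equation and testing their linear stability. They found a uniform superfluid (SF), a checkerboard supersolid (CSS) and a striped supersolid (SSS), and they treated the full dipolar interaction numerically. Related work includes a mean-field study of magnetic atoms at high filling \cite{buhler}, and Gutzwiller and Monte Carlo calculations for tilted dipoles \cite{tilted,tilted3d}.

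A staggered gauge field \cite{hemmerich} frustrates the hopping and can produce a staggered-vortex superfluid \cite{lim}. Tieleman, Lazarides and Morais Smith \cite{tlm} combined this field with nearest-neighbour (NN) dipolar interactions. They assumed a four-site unit cell, solved the resulting equations numerically, and reported staggered-vortex versions of the three phases, together with a forbidden region without stable solutions. They left the effect of the dipolar tail open. Other flux geometries have since been studied numerically \cite{suthar,miotto}. None of these calculations shows that a supersolid has lower energy than every other wavefunction.

We solve this global minimisation problem, within ranges stated below, by means of a sharp inequality for the kinetic energy of one plaquette. The SF and CSS wavefunctions, and the SSS at zero flux, are those of Refs.~\cite{dsm,tlm}. What is new is their global optimality and uniqueness, the analytic form of the stripes at arbitrary flux, a supersolid with two coexisting density waves, and the exact treatment of the tail. Two features of the phase diagram of Ref.~\cite{tlm} are corrected as a consequence. All arguments are analytic.

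Section \ref{system} defines the model, and section \ref{method} derives the lower bound on the energy. Sections \ref{nn} and \ref{compete} treat NN interactions, and section \ref{tail} the full dipolar interaction. Measurable consequences are collected in section \ref{exp}, and section \ref{concl} discusses the scope of the results.

\section{The system}\label{system}

We use an $L\times L$ periodic square lattice with unit spacing and even $L\ge4$. The sites with (even, even), (odd, even), (odd, odd) and (even, odd) coordinates form sublattices $1$, $2$, $3$ and $4$. Every bond joins two sublattices $j$ and $j+1$ (mod $4$), and we orient it from $j$ to $j+1$. The Hamiltonian is
\begin{equation}\label{H}
H=-J\sum_{\vc r\to\vc r'}\bigl(e^{i\phi}\hat\psi^\dagger_{\vc r}\hat\psi_{\vc r'}+\text{H.c.}\bigr)
+\frac12\sum_{\vc r,\vc r'}W(\vc r-\vc r')\,\hat\psi^\dagger_{\vc r}\hat\psi^\dagger_{\vc r'}\hat\psi_{\vc r'}\hat\psi_{\vc r},
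\end{equation}
with $J>0$ and on-site interaction $U$. A long-ranged $W$ is summed over periodic images.

The mean-field energy $E[\psi]$ is obtained by replacing the operators by complex numbers, with densities $n_{\vc r}=|\psi_{\vc r}|^2$. By a ground state we mean a global minimiser of $E$ at fixed filling $\nu=L^{-2}\sum n_{\vc r}>0$. In section \ref{compete} we instead fix the chemical potential $\mu$ and minimise $E-\mu\sum n_{\vc r}$.

\subsection{Staggered flux}\label{flux}

The flux through a plaquette is $\pm4\phi$, with alternating sign. Complex conjugation sends $\phi\to-\phi$. Multiplying $\psi$ by $(-i)^j$ on sublattice $j$ sends $\phi\to\phi+\pi/2$, which expresses the $2\pi$ periodicity in the flux (see also Refs.~\cite{lim,moller}). Neither map changes any density. The energies and density patterns at $\phi$ and at $\pi/2-\phi$ are therefore identical, and we may take
\[
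0\le\phi\le\pi/4,\qquad C=\cos2\phi\ge0,\qquad S=\sin2\phi\ge0 .
\]
The staggered-vortex phases at $\pi/4<\phi\le\pi/2$ are the images of the phases found below. Unless stated otherwise we assume $C>0$. The minimum energy at $\phi=\pi/4$, which is flux $\pi$, follows by continuity.

\subsection{Dipolar interaction}

For $\vc r\ne0$ the dipolar interaction is $W(\vc r)=V(1-3\cos^2\zeta)/r^3$, where $V>0$ and $\zeta$ is the angle between $\vc r$ and the dipoles. Until section \ref{tail} we keep only the NN values $V_x$ and $V_y$ and treat them as free parameters. By symmetry we can take $V_x\ge V_y$. We impose the conditions that exclude collapse \cite{dsm},
\begin{equation}\label{stable}
U>0,\qquad U+2V_y>0,\qquad U+2V_x+2V_y>0 .
\end{equation}
The combinations that drive checkerboard and stripe order are
\[
\Gamma_c=V_x+V_y-U/2,\qquad \Gamma_s=V_x-V_y-U/2 .
\]

\section{The method: mean-field}\label{method}

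\subsection{Plaquette decomposition}

Each plaquette contains one site of each sublattice. Call the amplitudes on it $\psi_1,\dots,\psi_4$, and write
\begin{align*}
n_1&=\rho+c+s_x+s_y, & n_2&=\rho-c-s_x+s_y,\\
n_3&=\rho+c-s_x-s_y, & n_4&=\rho-c+s_x-s_y .
\end{align*}
Here $\rho$ is the mean density, $c$ the checkerboard amplitude, and $s_x,s_y$ the stripe amplitudes. We also define
\[
q=\sqrt{\rho^2-c^2},\qquad a=\frac{n_1-n_3}{n_1+n_3},\qquad b=\frac{n_4-n_2}{n_2+n_4},\qquad u=\sqrt{1-|ab|},
\]
setting a ratio to zero if its denominator vanishes. These variables obey
\begin{equation}\label{rel}
s_x^2-s_y^2=q^2ab,\qquad 2s_y=\rho(a-b)+c(a+b).
\end{equation}

A bond belongs to two plaquettes and a site to four. Hence $E=\sum_\square\varepsilon$, where all $L^2$ plaquettes have the same energy function
\begin{equation}\label{eps}
\varepsilon=-JF+U\rho^2+Us_y^2+\Gamma_cq^2-\Gamma_sq^2ab,\qquad
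F=\mathrm{Re}\sum_{j=1}^4e^{i\phi}\psi_j^*\psi_{j+1}.
\end{equation}
Any plaquette state can be repeated with period two, giving a lattice state with energy $\varepsilon$ per site. At fixed $\mu$, a lattice state is thus a ground state if and only if every plaquette minimises $\varepsilon-\mu\rho$. Decompositions of this kind are standard for classical lattice models \cite{hs}.

\subsection{Kinetic energy of a plaquette}

We first introduce, for $0\le u\le1$, the function
\begin{equation}\label{f}
f(u)=\max_{P^2+Q^2\le u^2}\Bigl[CP+SQ+\sqrt{1-Q^2}\Bigr].
\end{equation}
It is increasing. It is also concave, since a concave function is maximised over a convex cone in $(P,Q,u)$. For $u>0$ the maximum lies on the circle $P^2+Q^2=u^2$. Writing $Q=\sin\delta\ge0$ and introducing a multiplier $\lambda>0$, we have
\begin{equation}\label{lag}
\lambda P=C,\qquad \lambda\sin\delta=S-\tan\delta,\qquad f'(u)=\lambda u,\qquad f(u)=\lambda u^2+\frac1{\cos\delta}.
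\end{equation}
At $u=1$ the maximum is at $\delta=\phi$, so that
\begin{equation}\label{f1}
f_0\equiv f(1)=2\cos\phi,\qquad f'(1)=C/\cos\phi .
\end{equation}

Put $\Lambda=1+\lambda\cos\delta$. Equation (\ref{lag}) becomes
\[
S=\Lambda\tan\delta,\qquad C=\frac{(\Lambda-1)P}{\cos\delta},\qquad f=\frac{1+(\Lambda-1)u^2}{\cos\delta}.
\]
Since $P\le\cos\delta$, we get $\Lambda\ge1+C$ and hence $\delta\le\phi$. The relation $C^2+S^2=1$ reads $(\Lambda-1)^2u^2+2\Lambda\sin^2\delta=1$. This gives the first of the identities
\begin{equation}\label{id}
\lambda f=\Lambda-\frac{S^2}{\Lambda},\qquad
f^2-\lambda fu^2=1+\frac{C^2}{\Lambda-1}+\frac{S^2}{\Lambda}.
\end{equation}
In the second identity, both sides equal $f/\cos\delta$.

We now bound $F$. We have $F=\mathrm{Re}\,Z$ with
\[
Z=\psi_1^*(e^{i\phi}\psi_2+e^{-i\phi}\psi_4)+\psi_3^*(e^{-i\phi}\psi_2+e^{i\phi}\psi_4).
\]
For $q>0$ define
\[
a_1+ia_2=\frac{2\psi_1^*\psi_3}{n_1+n_3},\qquad b_1+ib_2=\frac{2\psi_2^*\psi_4}{n_2+n_4}.
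\]
Then $(a_1,a_2,a)$ and $(b_1,b_2,b)$ are unit vectors, and every pair of unit vectors occurs. The remaining relative phase between $(\psi_1,\psi_3)$ and $(\psi_2,\psi_4)$ can always be chosen so that $F=|Z|$. Expanding the square gives
\begin{equation}\label{Z}
\frac{|Z|^2}{4q^2}=1+a_1b_1+C(a_1+b_1)+S(ab_2+a_2b).
\end{equation}

Take $\Lambda$ at the value $u=\sqrt{1-|ab|}$. Subtract from Eq.~(\ref{Z}) the vanishing quantity $\frac\Lambda2(a_1^2+a_2^2+a^2+b_1^2+b_2^2+b^2-2)$, and use
\begin{gather*}
a_1b_1+C(a_1+b_1)-\tfrac\Lambda2(a_1^2+b_1^2)\le\frac{C^2}{\Lambda-1},\\
Sab_2-\tfrac\Lambda2b_2^2\le\frac{S^2a^2}{2\Lambda},\qquad
Sa_2b-\tfrac\Lambda2a_2^2\le\frac{S^2b^2}{2\Lambda}.
\end{gather*}
With Eq.~(\ref{id}) and $a^2+b^2=2(1-u^2)+(|a|-|b|)^2$, this yields
\[
\frac{|Z|^2}{4q^2}\le1+\Lambda+\frac{C^2}{\Lambda-1}-\frac{\lambda f}2(a^2+b^2)=f^2-\frac{\lambda f}2(|a|-|b|)^2 .
\]
Taking the square root, we arrive at the central inequality
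\begin{equation}\label{key}
F\le2qf(u)-\frac{q\lambda}2\bigl(|a|-|b|\bigr)^2 .
\end{equation}
It is trivial for $q=0$. At $u=0$ one has $|a|=|b|=1$, and it holds by continuity without the last term.

For $a=b$ and $u>0$, equality holds exactly when $Z>0$ and
\begin{equation}\label{equal}
a_1=b_1=P/\cos\delta,\qquad a_2=b_2=a\tan\delta .
\end{equation}
These are unit vectors, because $P^2+a^2=\cos^2\delta$. The bound is therefore attained, and the optimal phases are unique up to a common constant.

\subsection{Convex lower bound}\label{convex}

Let $\Gamma=\max(\Gamma_s,0)$ and $\gamma=\Gamma_c-\Gamma$. Equation (\ref{stable}) implies $U+\gamma>0$, and $\gamma=2V_y$ when $\Gamma_s\ge0$. If $\Gamma_s<0$, then
\[
Us_y^2-\Gamma_sq^2ab=|\Gamma_s|s_x^2+(U+\Gamma_s)s_y^2\ge0,
\]
since $U+\Gamma_s\ge U/2$. If $\Gamma_s\ge0$, the same expression is at least $-\Gamma_sq^2(1-u^2)$. In both cases Eq.~(\ref{key}) gives
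\begin{equation}\label{G}
\varepsilon\ge U\rho^2+G(q),\qquad G(q)=\gamma q^2+g(q),\qquad
g(q)=\min_{0\le p\le q}\bigl[\Gamma p^2-2Jqf(p/q)\bigr],
\end{equation}
where $p=qu$.

Because $f$ is concave, the bracket is jointly convex in $(p,q)$, so $g$ is convex. The minimising $u$ is unique and positive. By Eqs.~(\ref{lag}) and (\ref{f1}),
\begin{equation}\label{branches}
\begin{array}{lll}
u=1, & g'(q)=2\Gamma q-4J\cos\phi, & \text{if }\ \Gamma q\le JC/\cos\phi,\\[3pt]
u<1,\ \ \lambda=\Gamma q/J,\quad & g'(q)=-2J/\cos\delta, & \text{otherwise.}
\end{array}
\end{equation}
In both cases $g'<0$.

Since $q\le\rho$, we have
\[
\varepsilon\ge\varepsilon_-(\rho)\equiv U\rho^2+\min_{0\le q\le\rho}G(q).
\]
If $\gamma\le0$, then $G$ is strictly decreasing and $\varepsilon_-=(U+\gamma)\rho^2+g(\rho)$. If $\gamma>0$, then $G$ is strictly convex with a minimum at some $q_*$, and $\varepsilon_-=U\rho^2+G(\min(\rho,q_*))$. Either way $\varepsilon_-$ is strictly convex. The plaquette average of $\rho$ is $\nu$, so Jensen's inequality gives, for every wavefunction,
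\begin{equation}\label{jensen}
E[\psi]\ge L^2\varepsilon_-(\nu).
\end{equation}

\section{Quantum phases: nearest-neighbour interactions}\label{nn}

The bound (\ref{jensen}) is attained whenever the optimal pair $(q,u)$ has $q=\nu$ or $u=1$, because one can then choose $a=b$ and $s_y=0$ simultaneously. There are three such cases.

\subsection{Superfluid and checkerboard supersolid}

For $u=1$ we take $a=b=0$ and equal phases on all sites. On this branch $G(q)=\Gamma_cq^2-4Jq\cos\phi$. The optimum is at $q=\nu$, which is the SF, if
\begin{equation}\label{SF}
\Gamma_c\nu\le2J\cos\phi\quad\text{and}\quad\Gamma_s\nu\le JC/\cos\phi .
\end{equation}
Its energy per site is $(U+\Gamma_c)\nu^2-4J\nu\cos\phi$.

The optimum is at $q=2J\cos\phi/\Gamma_c<\nu$, still with $u=1$, if
\begin{equation}\label{CSS}
\Gamma_c\nu>2J\cos\phi\quad\text{and}\quad\Gamma_s\le\kappa\Gamma_c,\qquad\kappa=\frac{C}{1+C}.
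\end{equation}
This is the CSS, with
\begin{equation}\label{CSSe}
c^2=\nu^2-\frac{4J^2\cos^2\phi}{\Gamma_c^2},\qquad
\varepsilon_{\rm CSS}=U\nu^2-\frac{4J^2\cos^2\phi}{\Gamma_c}.
\end{equation}

\subsection{Striped supersolid}

For $q=\nu$ and $u<1$, Eqs.~(\ref{lag}) and (\ref{branches}) determine $\delta$ as the unique root in $[0,\pi/4]$ of
\begin{equation}\label{delta}
\tan\delta+\frac{\Gamma_s\nu}{J}\sin\delta=S .
\end{equation}
The densities are $n_1=n_4=\nu+s_x$ and $n_2=n_3=\nu-s_x$. The phases follow from Eq.~(\ref{equal}), with $a=s_x/\nu$ and $P=JC/(\Gamma_s\nu)$. The amplitude and energy are
\begin{equation}\label{SSSe}
\begin{gathered}
s_x^2=\nu^2-p^2,\qquad p=\frac{J}{\Gamma_s}\sqrt{C^2+(S-\tan\delta)^2},\\
\varepsilon_{\rm SSS}=(U+2V_y)\nu^2-\frac{2J\nu}{\cos\delta}-\Gamma_sp^2 .
\end{gathered}
\end{equation}
This state attains the bound if $u<1$ and $G'(\nu)\le0$, that is, if
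\begin{equation}\label{SSS}
\Gamma_s\nu>JC/\cos\phi\quad\text{and}\quad2V_y\nu\cos\delta\le J .
\end{equation}

\subsection{Phase diagram}

In each of the three regions, equality in Eq.~(\ref{jensen}) forces $\rho=\nu$ and the optimal $q$ and $u$ on every plaquette. Equation (\ref{key}) then forces $|a|=|b|$, and in the striped case the term $-\Gamma_sq^2ab$ forces $a=b$. Each plaquette is thus fixed up to a phase and the sign of $c$ or $s_x$. Adjacent plaquettes share two occupied sites, so the phase and the sign are the same throughout the lattice. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{In the regions (\ref{SF}), (\ref{CSS}) and (\ref{SSS}), the ground state is the SF, the CSS and the SSS, respectively. For $\phi\ne\pi/4$ it is unique up to a global phase and the sign of the density modulation. The energy is strictly convex in $\nu$, so there is no phase separation.}\medskip

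Outside region (\ref{SF}), a weak checkerboard or stripe modulation lowers the energy of the uniform state. Equation (\ref{SF}) is therefore the exact extent of the SF for all couplings. The only couplings not covered by Result 1 form the sector
\begin{equation}\label{sector}
V_x-U/2>(1+2C)V_y,\qquad\Gamma_s\nu>JC/\cos\phi,\qquad2V_y\nu\cos\delta>J .
\end{equation}
Its apex is the point where the three phases meet.

Both flux-dependent cross sections of Ref.~\cite{tlm} lie outside this sector. For $V_x=V_y$, Result 1 shows that the published diagram is exact. For $V_y=0$, the ground state is uniform when $(V_x-U/2)\nu\le JC/\cos\phi$ and striped otherwise. This excludes the forbidden region near $\phi=\pi/4$ reported there, as well as a checkerboard ground state at $\phi>\pi/4$. In addition, section \ref{flux} shows that the CSS--SSS boundary cannot shift between $\phi=0$ and $\phi=\pi/2$. (These comparisons refer to the arXiv version of Ref.~\cite{tlm}.)

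\section{Quantum phases: competing density waves}\label{compete}

We now enter the sector (\ref{sector}), where $\Gamma_s>0$ and $V_y>0$. We work at fixed $\mu>0$ and consider a plaquette that minimises $\varepsilon-\mu\rho$. Equations (\ref{eps}) and (\ref{key}) leave three possibilities:
\begin{itemize}
\item If $ab\le0$, the minimiser has $a=b=0$ and is a checkerboard or uniform.
\item If $ab>0$ and $c=0$, it has $s_y=0$ and is striped.
\item If $ab>0$ and $c\ne0$, both $c$ and $s_x$ are nonzero. We call this a mixed supersolid (MSS).
\end{itemize}

\subsection{Away from flux $\pi$: a direct first-order transition}

We show that a mixed plaquette cannot be a minimiser if $C\ge1/3$ and $U\rho\ge8J$. The strategy is to compare it with a weighted average of a checkerboard and a striped state of the same density. We use units in which $\rho=J=1$, so that $U\ge8$, $0<q<1$ and $u<1$. Put
\[
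z=qu,\qquad d=\frac{a-b}2,\qquad\alpha=\frac{\cos\phi}{2C}.
\]

\subsubsection{Cost of mixing}

Concavity of $f$ gives $2\lambda\ge2f'(1)/u=1/(\alpha u)$. By Eq.~(\ref{rel}),
\[
c^2ab=s_y^2-2s_yd+q^2d^2,\qquad\text{so}\qquad qc^2ab\le(|s_y|+q|d|)^2 .
\]
The Cauchy-Schwarz inequality now bounds the terms discarded in section \ref{convex}:
\[
Us_y^2+2q\lambda d^2\ge\frac{(|s_y|+q|d|)^2}{1/8+\alpha z}\ge\frac{q(1-q^2)(1-u^2)}{1/8+\alpha z}.
\]
For $u=0$ the term in $\lambda$ is absent and $d=0$, so the same bound holds. Consequently
\begin{equation}\label{cost}
\varepsilon\ge U+\Gamma_cq^2-\Gamma_sq^2(1-u^2)-2qf(u)+\frac{q(1-q^2)(1-u^2)}{1/8+\alpha z}.
\end{equation}

\subsubsection{Comparison states}

Take the checkerboard whose value of $q$ is $z$, and the striped state whose value of $u$ is $z$. Their energies are
\[
\varepsilon_1=U+\Gamma_cz^2-2zf_0,\qquad\varepsilon_2=U+\Gamma_c-\Gamma_s(1-z^2)-2f(z).
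\]
With the weight $w=(1-q^2)/(1-z^2)\in(0,1)$, the couplings $\Gamma_c$ and $\Gamma_s$ cancel in the difference
\begin{gather}
\varepsilon-w\varepsilon_1-(1-w)\varepsilon_2\ge q\left[\frac{(1-q^2)(1-u^2)}{1/8+\alpha z}-2R\right],\label{diff}\\
R=f(u)-\frac{(1-q^2)uf_0+q(1-u^2)f(z)}{1-z^2}.\notag
\end{gather}
In terms of the chord slope $h(u)=[f_0-f(u)]/(1-u)$, this remainder factorises as
\[
R=\frac{1-u}{1+z}\Bigl\{(1-q)[f_0-h(u)]+q(1+u)[h(z)-h(u)]\Bigr\}.
\]

Concavity gives $f_0-h(u)\le f_0-f'(1)=\sec\phi$. To bound the second term, write the maximiser in Eq.~(\ref{f}) as $(P,Q)=u(\cos\chi,\sin\chi)$. Equation (\ref{lag}) shows that $0\le\chi\le2\phi$. The function
\[
v\mapsto v\cos(2\phi-\chi)+\sqrt{1-v^2\sin^2\chi}
\]
lies below $f(v)$ and touches it at $v=u$. Hence
\[
-f''(u)\le\frac{\sin^2\chi}{\cos^3\delta}\le K\equiv\frac{S^2}{\cos^3\phi}.
\]
Since $h(u)=\int_0^1f'(u+t(1-u))\,dt$, it follows that $h(z)-h(u)\le K(1-q)u/2$.

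Inserting these bounds and using $q,u\ge z$, we find that the right-hand side of Eq.~(\ref{diff}) is positive provided
\begin{equation}\label{last}
\frac{(1+z)^2}{1/8+\alpha z}>\frac{2\sec\phi}{1+z}+Kz\qquad(0\le z\le1).
\end{equation}
For $C\ge1/3$ we have
\[
\tfrac12\le\alpha\le\sqrt{3/2},\qquad\sec\phi\le\sqrt{3/2},\qquad K\le\tfrac43\sqrt{3/2}.
\]
By the arithmetic-geometric mean inequality, the left-hand side of Eq.~(\ref{last}) is at least $4(\alpha-1/8)/\alpha^2>2.9$. The right-hand side is convex in $z$, so it is at most its larger endpoint value, which does not exceed $\frac73\sqrt{3/2}<2.9$. Thus Eq.~(\ref{last}) holds, and one of the two comparison states has lower energy than the mixed one.

\subsubsection{Phase boundary}

We restore the units and express the condition $U\rho\ge8J$ through $\mu$. Let $\varepsilon_{\rm int}=\varepsilon+JF$. Stationarity under rescaling of $\psi$ gives $\varepsilon-\mu\rho=-\varepsilon_{\rm int}$ for a minimiser. The state with sublattices 2 and 4 empty and $a=0$ has energy $U\rho^2$. Comparison with it gives both $\varepsilon\le U\rho^2$ and $\varepsilon-\mu\rho\le-\mu^2/4U$. Since $F\le4\rho$,
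\[
\frac{\mu^2}{4U}\le U\rho^2+4J\rho,\qquad\text{so}\qquad U\rho\ge\frac\mu2-2J .
\]
Together with Result 1, this proves the following.

\medskip\noindent\textbf{Result 2.} \emph{Let $|\cos2\phi|\ge1/3$ and $\mu\ge20J$. For all couplings obeying Eq.~(\ref{stable}), every plaquette of a ground state is uniform, checkerboard or striped. The ground-state grand potential is the lowest of those of the three phases.}\medskip

The CSS--SSS boundary is then given exactly by
\begin{equation}\label{first}
\frac{\mu^2}{4U}+\frac{4J^2\cos^2\phi}{\Gamma_c}=\frac{(\mu+2J/\cos\delta)^2}{4(U+2V_y)}+\Gamma_sp^2 .
\end{equation}
Here $\delta$ and $p$ are evaluated at the stripe filling $\nu_s$, which solves $\mu=2(U+2V_y)\nu_s-2J/\cos\delta$. At $\phi=0$ and $\phi=\pi/2$ one simply has $\delta=0$ and $p=J/\Gamma_s$.

On this boundary $\mu=2U\nu_c=2U\nu_s+G'(\nu_s)$, where $\nu_c$ is the checkerboard filling. We must have $G'(\nu_s)>0$, since otherwise the stripes would attain the strictly convex bound $\varepsilon_-$ and be the only minimisers. Hence $\nu_s<\nu_c$, and at fixed filling the boundary opens into a coexistence interval. Inside the sector both phases have $\mu\ge2U\nu$, so Result 2 includes the value $J/(\nu U)=0.1$ used in Refs.~\cite{dsm,tlm}.

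\subsection{Near flux $\pi$: the mixed supersolid}

Some restriction on the flux in Result 2 is necessary. Here we allow $C=0$. Put $\nu_0=\mu/2U$ and $q_0=2J\cos\phi/\Gamma_c$, and suppose that $\Gamma_s>0$ and
\begin{equation}\label{MSS}
1+\frac{2V_y}U>\Bigl(1+\frac{4J\cos\phi}\mu\Bigr)^2,\qquad
\Gamma_s>\kappa\Gamma_c\Bigl(\frac{2\nu_0^2}{q_0^2}-1\Bigr).
\end{equation}
Since $\Gamma_c>2V_y$, the first inequality implies $q_0<\nu_0$.

A plaquette with $c=0$ has $\varepsilon\ge(U+2V_y)\rho^2-4J\rho\cos\phi$, and therefore
\[
\varepsilon-\mu\rho\ge-\frac{(\mu+4J\cos\phi)^2}{4(U+2V_y)}>-\frac{\mu^2}{4U}.
\]
It is not a minimiser.

A plaquette with $ab\le0$ cannot do better than the CSS with $\rho=\nu_0$ and $q=q_0$. We perturb that state at fixed $\rho$ and $c$ by taking
\[
a=\eta(\rho-c),\qquad b=\eta(\rho+c),\qquad a_2=b\tan\phi,\qquad b_2=a\tan\phi,
\]
with $a_1,b_1>0$ and $\eta$ small. This keeps $s_y=0$. Equation (\ref{Z}) gives
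\[
\frac{|Z|^2}{4q^2}=4\cos^2\phi-C(a^2+b^2)+O(\eta^4),
\]
so the energy changes by
\[
\eta^2q_0^2\bigl[\kappa\Gamma_c(2\nu_0^2-q_0^2)-\Gamma_sq_0^2\bigr]+O(\eta^4).
\]
For small $\eta\ne0$ this is negative, by Eq.~(\ref{MSS}). Only the mixed case remains.

\medskip\noindent\textbf{Result 3.} \emph{If $\Gamma_s>0$ and Eq.~(\ref{MSS}) holds, every plaquette of every ground state has both $c\ne0$ and $s_x\ne0$. In particular, there is a ground state of period two with density waves at both $(\pi,\pi)$ and $(\pi,0)$.}\medskip

At flux $\pi$ we have $\kappa=0$. For $\mu=20J$, the MSS then occupies the whole region $V_y>0.152\,U$, $V_x>V_y+U/2$. The inequalities are strict, so each such point remains mixed in an interval of fluxes around $\pi$. Both orders are present on each plaquette, in contrast to the emulsions of domains found at low filling in Ref.~\cite{tilted}.

\section{Quantum phases: full dipolar interaction}\label{tail}

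With the tail included, the plaquette decomposition fails. We use instead a Fourier comparison in the spirit of Luttinger and Tisza \cite{lt}. The interaction energy per site is $\frac12\sum_{\vc k}\hat W(\vc k)|n_{\vc k}|^2$, where $n_{\vc k}=L^{-2}\sum_{\vc r}e^{-i\vc k\cdot\vc r}n_{\vc r}$ and $\hat W=U+VD(\vc k)$.

Suppose that a NN interaction
\[
\hat W'(\vc k)=U'+2V_x'\cos k_x+2V_y'\cos k_y
\]
is covered by Result 1 and satisfies $\hat W'\le\hat W$, with equality at the ordering vector of its ground state. Then
\[
E[\psi]\ge E'[\psi]+\tfrac12L^2[\hat W(0)-\hat W'(0)]\nu^2,
\]
with equality for the ground states of $E'$. The two models therefore have the same ground states. It remains to construct $\hat W'$.

We use the theta function $\Theta_t(k)=\sum_{m\in\mathbb Z}e^{-tm^2+imk}$ and write $\theta(t)=\Theta_t(\pi)$. Jacobi's triple product reads
\[
\Theta_t(k)=\prod_{j\ge1}(1-e^{-2jt})\Bigl[(1-e^{-(2j-1)t})^2+2e^{-(2j-1)t}(1+\cos k)\Bigr].
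\]
It shows that $\theta$ increases from $0$ to $1$, and that $\Theta_t$ is a power series in $1+\cos k$ with non-negative coefficients. These facts are known in the theory of lattice energies \cite{bk,ht}. The linear coefficient is $\Theta_t''(\pi)=\dot\theta$, where the dot denotes $d/dt$. Thus
\begin{equation}\label{tangent}
\Theta_t(k)\ge\theta+\dot\theta\,(1+\cos k)\ge0 .
\end{equation}

\subsection{Symmetric case: perpendicular dipoles}

From $r^{-3}=(2/\sqrt\pi)\int_0^\infty t^{1/2}e^{-tr^2}dt$ we obtain
\[
D(\vc k)=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}\bigl[\Theta_t(k_x)\Theta_t(k_y)-1\bigr]dt .
\]
Equation (\ref{tangent}) gives $\Theta_t(k_x)\Theta_t(k_y)\ge\theta^2+\theta\dot\theta(2+\cos k_x+\cos k_y)$. After an integration by parts,
\[
D(\vc k)\ge-M_3+\tfrac12M_1(2+\cos k_x+\cos k_y),
\]
with equality at $(\pi,\pi)$. The constants are the alternating lattice sums \cite{borwein}
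\begin{align*}
M_1&=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}(1-\theta^2)\,dt=4\eta(\tfrac12)\beta(\tfrac12)\approx1.6155,\\
M_3&=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}(1-\theta^2)\,dt=4\eta(\tfrac32)\beta(\tfrac32)\approx2.6459,
\end{align*}
where $\eta$ and $\beta$ here denote the Dirichlet functions. We can therefore choose $U'=U-(M_3-M_1)V$ and $V_x'=V_y'=M_1V/4$. If $U'>0$, this model obeys Eq.~(\ref{stable}) and has $\Gamma_s<0$, so Result 1 applies.

\medskip\noindent\textbf{Result 4.} \emph{For perpendicular dipoles with $V/U<1/(M_3-M_1)\approx0.97$, at every flux and filling, the ground state is the SF if $(M_3V-U)\nu\le4J\cos\phi$. Otherwise it is the CSS, with the amplitude of Eq.~(\ref{CSSe}) and $\Gamma_c=(M_3V-U)/2$. Uniqueness holds as in Result 1.}\medskip

For $J/(\nu U)=0.1$ and zero flux, the tail moves the transition from $V/U=0.35$ to $V/U\approx0.53$.

\subsection{Asymmetric case: tilted dipoles}

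Let the dipoles be tilted towards the $y$ axis by an angle $\vartheta$ from the normal, with $\sigma=\sin^2\vartheta\ge1/3$. Then $W=V(r^{-3}-3\sigma y^2r^{-5})$, and the same integral representation gives
\[
D(\vc k)=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}\bigl[\Theta_t(k_x)T_t(k_y)-1\bigr]dt,\qquad T_t=\Theta_t+2\sigma t\,\partial_t\Theta_t .
\]
By Poisson summation, $\sqrt t\,\Theta_t(k)=\sqrt\pi\sum_je^{-(k+2\pi j)^2/4t}$ increases strictly with $t$. Hence $T_t>(1-\sigma)\Theta_t\ge0$, and we may apply Eq.~(\ref{tangent}) to the first factor. With $\xi=1+\cos k_x\in[0,2]$,
\begin{equation}\label{Dt}
D(\vc k)\ge\frac2{\sqrt\pi}\int_0^\infty t^{1/2}\bigl[(\theta+\xi\dot\theta)T_t(k_y)-1\bigr]dt .
\end{equation}

We show that the right-hand side is smallest at $k_y=0$. Its excess over that value is $(4/\sqrt\pi)\sum_{m\ge1}c_m(1-\cos mk_y)$, where
\[
c_m=\int_0^\infty t^{1/2}(\theta+\xi\dot\theta)(2\sigma m^2t-1)e^{-m^2t}dt .
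\]
These coefficients increase with $\sigma$, so it suffices to prove $c_m\ge0$ at $\sigma=1/3$. There,
\[
t^{1/2}\bigl(\tfrac23m^2t-1\bigr)e^{-m^2t}=-\tfrac23\,\partial_t\bigl(t^{3/2}e^{-m^2t}\bigr),
\]
and two integrations by parts give
\[
c_m=\frac23\int_0^\infty\dot\theta\,t^{1/2}e^{-m^2t}\Bigl[(1+\xi m^2)t-\frac{3\xi}2\Bigr]dt .
\]
Since $\xi\le2$, we need only show that the mean of $t$ under the positive weight $\dot\theta\,t^{1/2}e^{-m^2t}$ is at least $3/(1+2m^2)$.

Termwise integration gives the classical Laplace transform \cite{bpy}
\[
\int_0^\infty\dot\theta\,e^{-st}dt=\sum_{j\in\mathbb Z}\frac{(-1)^js}{s+j^2}=\frac{\pi\sqrt s}{\sinh\pi\sqrt s}.
\]
The mean of $t$ under $\dot\theta e^{-m^2t}$ is therefore
\[
\frac{\pi m\coth\pi m-1}{2m^2}>\frac{\pi m-1}{2m^2}>\frac3{1+2m^2}.
\]
For $m=1$ the last step is $\pi>3$, and for $m\ge2$ it follows from $\pi m-1>3$. Multiplying the weight by the increasing function $t^{1/2}$ can only raise the mean. Thus $c_m\ge0$.

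Equation (\ref{Dt}) now gives $D(\vc k)\ge B_0+B_1(1+\cos k_x)$, with equality at $(\pi,0)$, where
\[
B_0=D(\pi,0),\qquad B_1=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}\dot\theta\,T_t(0)\,dt>2(1-\sigma).
\]
The last bound uses $\Theta_t(0)\ge\sqrt{\pi/t}$. As $D$ averages to zero over the Brillouin zone, $B_0+B_1\le0$. We choose $U'=U+(B_0+B_1)V$, $V_x'=B_1V/2$ and $V_y'=0$. For $U'>0$, Result 1 covers this model completely.

\medskip\noindent\textbf{Result 5.} \emph{Let $\sin^2\vartheta\ge1/3$ and $U/V>|B_0|-B_1$. At every flux and filling, the ground state is the SF if $(|B_0|V-U)\nu\le2JC/\cos\phi$. Otherwise it is the SSS, with the wavefunction given by Eqs.~(\ref{delta}) and (\ref{SSSe}) and $\Gamma_s=(|B_0|V-U)/2$. Uniqueness holds as in Result 1.}\medskip

At large filling the proven stripe region approaches the interval $|B_0|-B_1<U/V<|B_0|$.

\section{Experimental signatures}\label{exp}

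The density modulations (\ref{CSSe}) and (\ref{SSSe}) can be measured by site-resolved imaging or Bragg scattering. The MSS is identified by simultaneous peaks at $(\pi,\pi)$ and $(\pi,0)$.

The phases also differ in their loop currents. With $\hbar=1$, the current on a bond has magnitude $I=\frac12\partial\varepsilon/\partial\phi$. Our solutions give
\[
I_{\rm SF}=2J\nu\sin\phi,\qquad I_{\rm CSS}=\frac{2J^2\sin2\phi}{\Gamma_c},\qquad I_{\rm SSS}=\frac{2J^2\cos2\phi\,\tan\delta}{\Gamma_s}.
\]
The checkerboard current is independent of the filling. In the SF and the CSS, the current reverses abruptly at $\phi=\pi/4$, which is the first-order transition to the staggered-vortex state. In the SSS it passes continuously through zero. Indeed, Eqs.~(\ref{delta}) and (\ref{SSSe}) depend only on $S$ and $C^2$, so the energy is analytic across flux $\pi$. The striped and staggered-vortex striped supersolids of Ref.~\cite{tlm} are therefore not separated by a phase transition.

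\section{Discussion \& conclusions}\label{concl}

We have determined global mean-field ground states of dipolar bosons with a staggered flux. For NN interactions the solution is complete outside the sector (\ref{sector}), and also inside it when $|\cos2\phi|\ge1/3$ and $\mu\ge20J$. Near flux $\pi$ the sector contains a mixed supersolid. With the full tail, the checkerboard and the stripes remain exact ground states in the ranges of Results 4 and 5.

Because these minima are global, they also control the energy of the quantum model (\ref{H}), through the standard coherent-state bound \cite{lieb}. Let $\varepsilon(\nu)$ be the energy per site in Result 1, 4 or 5, let $\mu=\varepsilon'(\nu)$, and let $E_0$ be the quantum ground-state energy of $\nu L^2$ bosons. Placing all bosons in the mean-field orbital gives $E_0\le L^2\varepsilon(\nu)$.

For a lower bound, we average the antinormally ordered symbol of $H$ over the Husimi distribution of the quantum ground state, which has mean density $\nu+1$. Per site, the result is the average of $E[\psi]/L^2$ minus $[\hat W(0)+W(0)](\nu+\frac12)$. Our convex lower bound then gives
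\[
0\le\varepsilon(\nu)-E_0/L^2\le[\hat W(0)+W(0)]\bigl(\nu+\tfrac12\bigr)-\mu .
\]
At fixed $\nu W/J$ this difference is $O(J)$ uniformly in $L$, while the natural scale of $\varepsilon$ is $\nu J$. The mean-field energies are thus exact to leading order at large filling. This estimate does not establish long-range order in the quantum ground state.

Several questions remain open. In the rest of the sector (\ref{sector}) we have reduced the problem exactly to four sites, but have not found the boundaries of the MSS in closed form. With the full tail, we have not treated other tilt directions, tilts with $0<\sin^2\vartheta<1/3$, or stronger dipoles. Some limit on $V/U$ is to be expected, since supersolids of longer period were found numerically in Ref.~\cite{dsm}. Thermal fluctuations also lie outside the present analysis.

\end{document}
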